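\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\init}{{\rm in}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf \# #1}}

\title[Sharp kinetic kernel bounds on the half-space]{An exact formula and sharp two-sided bounds for the kinetic Fokker-Planck equation on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

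\begin{document}

\begin{abstract}
We find a closed formula, with a positive integrand, for the fundamental solution of the kinetic Fokker-Planck equation on the half-space with an absorbing boundary. From it we derive upper and lower bounds that agree up to a universal multiplicative constant at all times, positions, and velocities. As an application, we replace the weight in the boundary estimate of Henderson, Lucertini, and Wang by a smaller, explicit one that cannot be lowered further.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
Let $\Hd=\{x\in\R^d:x_1>0\}$, and let $\gamma_-=\{(x,v):x_1=0,\ v_1>0\}$ be the incoming boundary. This paper concerns the problem
\begin{equation}\label{e.kfp}
\begin{dcases}
(\partial_t+v\cdot\nabla_x)f=\Delta_vf &\text{ in }\R_+\times\Hd\times\R^d,\\
f=0&\text{ on }\R_+\times\gamma_-,\\
f(0,\cdot,\cdot)=f_\init\geq0&\text{ in }\Hd\times\R^d.
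\end{dcases}
\end{equation}
By its solution we mean
\begin{equation}\label{e.rep}
f(t,x,v)=\int G_t(x,v;y,w)f_\init(y,w)\,dy\,dw,
\end{equation}
where $G_t(\cdot,\cdot;y,w)$ is the density at time $t$ of a particle that starts at $(y,w)$, whose velocity is a Brownian motion with generator $\Delta_v$, and which is removed on reaching $\partial\Hd$. By It\^o's formula and time reversal, every bounded classical solution has this form; see~\cite{LRR} for the corresponding theory in bounded domains. Without a boundary, $G$ is replaced by Kolmogorov's kernel
\[
\Gamma_t(x,v;y,w)=\Big(\frac{\sqrt3}{2\pi t^2}\Big)^{d}\exp\Big\{-\frac{|v-w|^2}{4t}-\frac{3}{t^3}\Big|x-y-\frac t2(v+w)\Big|^2\Big\}.
\]

\subsection{Informal discussion of the main results}
The model for the boundary behavior of~\eqref{e.kfp} is the steady solution $\phi$ studied in~\cite{GJW}. It satisfies
\begin{equation}\label{e.phi_asymp}
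\phi(x,v)\approx x_1^{1/6}\,\omega\Big(-\frac{v_1}{x_1^{1/3}}\Big)e^{-\frac{(v_1)_+^3}{9x_1}},
\qquad\text{where}\quad
\omega(\xi)=\begin{cases}(1+\xi)^{1/2}&\text{if }\xi\geq0,\\(1+|\xi|)^{-5/2}&\text{if }\xi\leq0.\end{cases}
\end{equation}
With a tilde denoting reflection in the velocity, the main theorem of Henderson, Lucertini, and Wang~\cite[Theorem~1.1]{HLW} can be written as
\begin{equation}\label{e.HLW}
f(t,x,v)\lesssim\frac{t^{-1/4}\phi+\mu}{t^{2d}}\int f_\init\,\big(t^{-1/4}\tilde\phi+\tilde\mu\big)\,dy\,dw.
\end{equation}
The function $\mu$ lives on $\{v_1\gtrsim\sqrt t\}$. For a constant $c>0$, it is of order one when $ctv_1\leq x_1\leq cv_1^3$ and of order $e^{-ctv_1/x_1}$ closer to the wall. They also observe that $\mu$ cannot simply be deleted.

The estimate~\eqref{e.HLW} is one-sided, and it does not see the distance between $(x,v)$ and the initial mass. Also, for fast particles near $\gamma_-$, the term $\mu$ is much larger than $\phi$. For the heat equation on a half-line, all questions of this kind are settled by one statement: the Dirichlet kernel is comparable to
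\begin{equation}\label{e.heat}
\min\Big\{1,\frac{xy}{t}\Big\}\frac{1}{\sqrt t}e^{-\frac{(x-y)^2}{4t}}.
\end{equation}

We prove the kinetic counterpart of~\eqref{e.heat}. As there, no range of the variables is excluded and nothing is lost in the exponential. The answer is more elaborate because a particle has inertia. The most likely free path between two states is a cubic, and this cubic may cross the wall. In that case the most likely surviving path either touches the wall once or sticks to it for an interval of time. These regimes have different exponents and different algebraic corrections, and our bound is uniform across the transitions between them.

\subsection{Precise statements of main results: sharp bounds on the half-space}
The ratio $G/\Gamma$ depends only on the three numbers
\begin{equation}\label{e.ABC}
A=\frac{3x_1-tv_1}{t(9x_1)^{1/3}},\qquad B=\frac{3y_1+tw_1}{t(9y_1)^{1/3}},\qquad C=\frac{(3x_1y_1)^{1/3}}{t}.
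\end{equation}
In terms of these, let
\begin{equation}\label{e.EN}
E=A^3+B^3+C^3-3ABC,\qquad N=\max_{r>0}\Big(-\frac{\sqrt C}{2r^{3/2}}\big(C+3Ar+3Br^2+Cr^3\big)\Big),
\end{equation}
and
\begin{equation}\label{e.D}
D=\begin{cases}-E&\text{if }A,B<0\text{ and }AB\geq C^2,\\ N_+^2&\text{otherwise.}\end{cases}
\end{equation}
All three are symmetric in $A$ and $B$. When $A\leq B$, we set
\begin{equation}\label{e.Pi}
\Pi=\begin{dcases}\sqrt C\,\omega(A)\,\omega(B)&\text{if }A\geq-1,\\
\frac{\sqrt C}{|A|}\,\omega\Big(B+\frac{C^2}{|A|}\Big)&\text{if }A<-1.\end{dcases}
\end{equation}
When $A>B$, we define $\Pi$ by exchanging $A$ and $B$.

\begin{Theorem}\label{t.main}
For all $d\geq1$, $t>0$, $x,y\in\Hd$, and $v,w\in\R^d$,
\begin{equation}\label{e.main}
G_t(x,v;y,w)\approx\min\{1,\Pi\}\,\frac{e^{-D}}{1+\sqrt D}\;\Gamma_t(x,v;y,w).
\end{equation}
The implied constants are universal.
\end{Theorem}

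Through~\eqref{e.rep}, this determines the solution of~\eqref{e.kfp} up to a universal factor, at every point and for every $f_\init\geq0$. The number $D$ is the amount by which the wall raises the least action $\frac14\int_0^t|\ddot\gamma|^2$ of a path joining the two states; see Appendix~\ref{s.action}.

Next we return to estimates of the form~\eqref{e.HLW}. For $x>0$ and $v\in\R$, define
\begin{equation}\label{e.W}
W(x,v)=\begin{dcases}
e^{-\frac34(v-x)_+^2}\Big(\min\{1,\sqrt{3x-v}\}+x^{\frac16}e^{-\frac14(3x-v)^2}\Big)&\text{if }v\leq3x,\\
x^{\frac16}e^{-\frac{v^3}{9x}}\Big(1+\frac v{x^{1/3}}\Big)^{-\frac54}\Big(1+\frac{6x-v}{x^{1/3}}\Big)^{\frac54}&\text{if }3x<v\leq6x,\\
x^{\frac16}e^{-\frac{v^3}{9x}}\Big(1+\frac v{x^{1/3}}\Big)^{-\frac54}\Big(1+\frac{v-6x}{x^{1/3}}\Big)^{-\frac54}&\text{if }6x<v,
\end{dcases}
\end{equation}
and let $W_t(x,v)=W(x_1/t^{3/2},v_1/t^{1/2})$.

\begin{Theorem}\label{t.weight}
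If $f$ solves~\eqref{e.kfp}, then
\begin{equation}\label{e.weight}
f(t,x,v)\lesssim\frac{W_t(x,v)}{t^{2d}}\int f_\init\tilde W_t\,dy\,dw.
\end{equation}
This is sharp at every point: for all $(t,x,v)$,
\begin{equation}\label{e.weight_sharp}
\sup_{y,w}\frac{G_t(x,v;y,w)}{\tilde W_t(y,w)}\approx\frac{W_t(x,v)}{t^{2d}}.
\end{equation}
In particular, any weight $W_t'\lesssim W_t$ with $G_t(x,v;y,w)\lesssim t^{-2d}W_t'(x,v)\tilde W_t'(y,w)$ satisfies $W'_t\approx W_t$.
\end{Theorem}

We check in Section~\ref{s.compare} that $W_t\lesssim\min\{1,t^{-1/4}\phi+\mu\}$, so~\eqref{e.weight} implies~\eqref{e.HLW}. Near $\gamma_-$ the gain is exponential. Indeed, $W_t\approx t^{-1/4}\phi$ on the whole wedge $\{7x_1\leq tv_1\}$, so the rate $ctv_1/x_1$ is replaced there by $v_1^3/(9x_1)$. The value $6$ in~\eqref{e.W} is a true threshold. The bound $G_t\lesssim t^{-2d-1/2}\phi(x,v)\tilde\phi(y,w)$ holds on $\{x_1\leq\theta tv_1,\ y_1\leq-\theta tw_1\}$, with a constant depending on $\theta$, if and only if $\theta<1/6$.

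We also find that $\phi$ is the true boundary profile of solutions, including along $\gamma_-$.

\begin{Corollary}\label{c.hopf}
Fix $t>0$ and suppose that $0<\int f_\init\tilde W_t\,dy\,dw<\infty$. Then $f(t,\cdot,\cdot)/\phi$ lies between two positive constants on each bounded subset of $\Hd\times\R^d$.
\end{Corollary}

\subsubsection{Previous results}
Hwang, Jang, and Vel\'azquez~\cite{HJV} and Hwang, Jang, and Jung~\cite{HJJ} obtained H\"older regularity at the grazing set for every kinetic exponent below $1/2$. Rough coefficients were treated by Silvestre~\cite{Silvestre} and Zhu~\cite{Zhu1}. After~\cite{HLW}, Zhu~\cite{Zhu2} and Kim and Weidner~\cite{KW1} reached the exponent $1/2$ for more general equations and domains. Kim and Weidner~\cite{KW2} then proved a Hopf lemma and boundary Harnack estimates near the grazing set. These are local, and they exclude the incoming layer $\{x_1\leq v_1^3\}$, where quotients of local solutions can be unbounded. Corollary~\ref{c.hopf} shows that this does not happen for the Cauchy problem~\eqref{e.kfp}.

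The closest two-sided kernel estimate is due to Ramil~\cite{Ramil}. On the interval $(0,1)$, allowing force and friction, he proves that the kernel is comparable to an explicit function of $(x,v)$ times an explicit function of $(y,w)$. His constants depend on $t$ in an unspecified way, so the off-diagonal behavior described by Theorem~\ref{t.main} is not visible there. All of these works cover settings that we do not.

For $d=1$, McKean~\cite{McKean} computed the kernel when both points lie on the boundary, and the large-time survival probability was found in~\cite{IW,GJW}. Marshall and Watson~\cite{MW} and Burkhardt~\cite{B93} expressed the Laplace transform of $G$ in time through a double integral of Airy functions; see the survey~\cite{B16}. That expression yields the large-time asymptotics. Its integrand oscillates, however, and we know of no way to read uniform pointwise bounds from it.

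\subsubsection{Generalizations}
Adding a constant force term $g\cdot\nabla_vf$ to the left side of~\eqref{e.kfp} multiplies both $G$ and $\Gamma$ by $e^{g\cdot(v-w)/2-|g|^2t/4}$, so Theorem~\ref{t.main} is unchanged. On an orthant, the kernel is a product of one-dimensional kernels, and we again obtain matching bounds. On a convex domain, each supporting half-space gives an upper bound by comparison. Our proof uses an exact symmetry, and we do not claim matching bounds for curved boundaries, friction, or variable coefficients.

\subsection{Precise statements of main results: the exact formula}
Let $\Psi$ be the density of the $3/2$-stable law determined by
\begin{equation}\label{e.Psi}
\int_\R e^{\lambda\xi}\Psi(\xi)\,d\xi=\exp\big\{2(\lambda/3)^{3/2}\big\}\qquad\text{for }\operatorname{Re}\lambda\geq0.
\end{equation}
Up to a dilation, this is the map-Airy density of~\cite{BFSS}. All of the results above come from the following identity.

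\begin{Theorem}\label{t.formula}
We have $G_t(x,v;y,w)=Q(A,B,C)\,\Gamma_t(x,v;y,w)$, where $Q$ is symmetric in $A$ and $B$ and
\begin{equation}\label{e.formula}
Q(A,B,C)=\sqrt{3C}\int_{-\infty}^Ae^{a^3+B^3+C^3-3aBC}\int_0^\infty\Psi(a+p)\,\Psi\Big(B+\frac{C^2}p\Big)\frac{dp}{\sqrt p}\,da.
\end{equation}
\end{Theorem}

\subsection{Organization of the paper}
Section~\ref{s.strategy} explains the method, and Section~\ref{s.prelim} collects the facts we need about $\phi$ and about bridges. In Section~\ref{s.main} we deduce Theorem~\ref{t.main} from Theorem~\ref{t.formula} and two auxiliary statements. Theorem~\ref{t.formula} is proved in Section~\ref{s.formula} and the auxiliary statements in Section~\ref{s.technical}. Section~\ref{s.weight} contains the proofs of Theorem~\ref{t.weight} and Corollary~\ref{c.hopf}.

\subsection{Notation}
The symbols $\lesssim$ and $\approx$ hide universal constants, except in Theorem~\ref{t.weight} and the comparison with~\eqref{e.HLW}, where they may depend on $d$. The letter $C$ always has the meaning~\eqref{e.ABC}. We write $s_\pm=\max\{\pm s,0\}$ and $\tilde g(x,v)=g(x,-v)$. We often use that $\omega$ is increasing and that $\omega(\xi+h)\approx\omega(\xi)$ for $|h|\lesssim1$.

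\section{The strategy of the proof}\label{s.strategy}

This section is motivation only.

\subsection{The kernel of the heat equation}
The usual proof of~\eqref{e.heat} is by odd reflection, which is unavailable for~\eqref{e.kfp}. Here is another. At $t=1$, the ratio of the Dirichlet kernel to the free kernel is the probability that a Brownian bridge from $x$ to $y$ stays positive. By Doob's change of time $u=s/(1-s)$~\cite{Doob}, this is the probability that a Brownian motion started at $x$ with drift $y$ never vanishes. It is therefore the bounded solution of
\[
\partial_x^2F+y\partial_xF=0,\qquad F|_{x=0}=0,\qquad F|_{x=\infty}=1.
\]
This solution is $1-e^{-xy}\approx\min\{1,xy\}$.

\subsection{Basic ideas in the kinetic setting}
The same change of time turns $G/\Gamma$ into the probability $Q$ that an integrated Brownian motion plus a cubic polynomial never vanishes. Time inversion and bridges for this process are classical; see~\cite{GJW,Lachal2}, and see Lachal~\cite{Lachal1} for the process with a cubic drift.

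We cannot guess $Q$ directly, but we can guess its gradient. Changing a coefficient of the cubic slightly only affects paths that graze the wall at some time $u$. As in Williams' decomposition of a diffusion at its minimum~\cite{Williams}, such a path should split into two independent pieces, each contributing one factor of $\phi$. This suggests the function $\rho$ in~\eqref{e.rho}. The main point of the proof is that the guessed partial derivatives really form a gradient. We verify this by a Laplace transform in $(A,B)$, which is explicit because of~\eqref{e.Psi}.

The integrand in~\eqref{e.formula} is positive, and the exponent of the inner integrand is convex in $p$ up to algebraic factors. This makes a uniform version of Laplace's method possible.

\section{The steady solution and the kinetic bridge}\label{s.prelim}

\subsection{The steady solution}
We use the following classical facts about stable laws (see~\cite[Chapter~2]{Zolotarev} and~\cite{BFSS}). The function $\Psi$ is smooth and positive, $|\xi|^{5/2}\Psi(\xi)$ has a positive limit as $\xi\to-\infty$, and $\Psi(\xi)\sim\sqrt{3\xi/\pi}\,e^{-\xi^3}$ as $\xi\to+\infty$. Hence
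\begin{equation}\label{e.Psi_asymp}
\Psi(\xi)\approx\omega(\xi)e^{-\xi_+^3}\qquad\text{for all }\xi\in\R.
\end{equation}
Fourier inversion of~\eqref{e.Psi} along vertical lines gives
\begin{equation}\label{e.Psi_der}
\sup_\xi e^{\lambda\xi}|\Psi^{(k)}(\xi)|<\infty\qquad\text{for all }k\geq0\text{ and }\lambda\geq0.
\end{equation}
The right side $\hat\Psi$ of~\eqref{e.Psi} solves $\lambda^2\hat\Psi-3\lambda\hat\Psi''+\frac32\hat\Psi'=0$, which is the transform of
\[
\Psi''+3\xi^2\Psi'+\tfrac{15}2\xi\Psi=0.
\]
This equation says precisely that
\begin{equation}\label{e.phi}
\tilde\phi(x,v)=\sqrt{\pi/3}\,(9x)^{1/6}e^{\xi^3}\Psi(\xi),\qquad\xi=\frac{v}{(9x)^{1/3}},
\end{equation}
solves $v\partial_x\tilde\phi+\partial_v^2\tilde\phi=0$. We take~\eqref{e.phi}, evaluated at $(x_1,v_1)$, as the definition of $\tilde\phi$ and thus of $\phi$. It satisfies~\eqref{e.phi_asymp}, and it is a constant multiple of the steady solution used in~\cite{GJW,HLW}. We record that
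\begin{equation}\label{e.phi_facts}
3x\partial_x\tilde\phi+v\partial_v\tilde\phi=\tfrac12\tilde\phi,\qquad
\tilde\phi\lesssim(x^{1/3}+|v|)^{1/2},\qquad
\lim_{(x,v)\to(0,v_0)}\tilde\phi(x,v)=\sqrt{(v_0)_+}.
\end{equation}

\subsection{The bridge and its invariants}\label{s.bridge}
The coordinates of the particle are independent, and only the first one is constrained. Moreover, $G/\Gamma$, $A$, $B$, and $C$ are invariant under the scaling $(t,x,v)\mapsto(\lambda^2t,\lambda^3x,\lambda v)$, applied to both points. From now on we therefore take $d=1$ and $t=1$. We write
\[
\alpha=3x-v,\qquad\beta=3y+w,\qquad\text{so that}\qquad A=\frac{\alpha}{(9x)^{1/3}},\quad B=\frac\beta{(9y)^{1/3}},\quad C^3=3xy,\quad3ABC=\alpha\beta.
\]
Let $Z'$ be a Brownian motion started at $0$ with variance $2u$ at time $u$, and let $Z(u)=\int_0^uZ'$.

\begin{Lemma}\label{l.bridge}
We have $G_1=Q\Gamma_1$, where
\begin{equation}\label{e.Q}
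Q=\PP\big(Z(u)+x+\alpha u+\beta u^2+yu^3>0\text{ for all }u\geq0\big).
\end{equation}
This is a function of $(A,B,C)$ that is symmetric in $A$ and $B$ and nondecreasing in each of them.
\end{Lemma}

\begin{proof}
The ratio $G_1/\Gamma_1$ is the probability that the position stays positive on $[0,1]$, conditionally on the initial and final states. The conditioned position is Gaussian. Its mean is the interpolating cubic
\[
y(1-s)^3+\beta s(1-s)^2+\alpha s^2(1-s)+xs^3,
\]
and its covariance is $\frac13s^2(1-s')^2(3s'-s-2ss')$ for $s\leq s'$. The covariance is unchanged by reversing time. Hence the probability is unchanged when $(x,\alpha)$ and $(y,\beta)$ are exchanged.

The covariance of $Z$ is $\frac13u^2(3u'-u)$ for $u\leq u'$. It follows that the centered bridge has the law of $(1-s)^3Z(s/(1-s))$. Dividing the reversed bridge by $(1-s)^3$ gives~\eqref{e.Q}. Finally, set $u=(x/y)^{1/3}r$ and use the scaling of $Z$. This replaces the polynomial in~\eqref{e.Q} by $\sqrt{C/3}\,(C+3Ar+3Br^2+Cr^3)$.
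\end{proof}

The last line also shows that $N>0$ exactly when the interpolating cubic crosses the wall.

\section{Statement of the main propositions and proof of the main theorem}\label{s.main}

\subsection{The free, touching, and sticking regions}
We divide the parameters into
\[
\cF=\{N<0\},\qquad\cS=\{A,B<0,\ AB\geq C^2\},\qquad\cT=\{N\geq0\}\setminus\cS.
\]
For $p>0$, let
\[
\xi(p)=A+p,\qquad\eta(p)=B+\frac{C^2}p,\qquad k(p)=\xi(p)_+^3+\eta(p)_+^3,\qquad m=\min_{p>0}k(p).
\]
The function $k$ is convex and tends to infinity at $0$ and at $\infty$. When $A<0$, we also write
\[
\eta_0=B+\frac{C^2}{|A|}\qquad\text{and}\qquad\Pi_0=\frac{\sqrt C}{|A|}\omega(\eta_0).
\]
Both are increasing in $A$.

\subsection{The main propositions and lemmas}
The first statement locates the minimum of $k$.

\begin{Lemma}\label{l.contact}
We have $N>0$ on $\cS$, and $D=m-E$ on $\cS\cup\cT$. Suppose that $A\leq\min\{-1,B\}$ and $N\geq0$. Then $k$ has a minimizer $p_*$ for which, with $\xi_*=\xi(p_*)$, $\eta_*=\eta(p_*)$, and $r_*=C/p_*$, the following hold.
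\begin{enumerate}
\item[(i)] On $\cS$, we have $\xi_*=0$, $\eta_*=\eta_0\leq0$, and $D\approx|A|^3$. On $\cT$, we have $\xi_*=r_*\eta_*>0$ and
\begin{equation}\label{e.N}
N=\sqrt{p_*}\,\big(p_*(1+r_*^3)-3\xi_*\big).
\end{equation}
\item[(ii)] $r_*\leq1$, $|A|\leq p_*\leq3|A|$, and $\omega(\eta_*)\approx\omega(\eta_0)$.
\item[(iii)] $\Pi_0\lesssim1$, and $\Pi_0\gtrsim1$ if $N=0$.
\item[(iv)] The function $a\mapsto\sqrt{D(a,B,C)}$ is continuous and piecewise $C^1$ on $(-\infty,A]$, with $-\partial_a\sqrt D\approx\sqrt{|a|}$.
\end{enumerate}
\end{Lemma}

The second estimates the inner integral in~\eqref{e.formula}, which we denote by
\[
J(A,B,C)=\int_0^\infty\Psi(\xi(p))\Psi(\eta(p))\frac{dp}{\sqrt p}.
\]

\begin{Proposition}\label{p.J}
If $A\leq\min\{-1,B\}$ and $N\geq0$, then $J\approx|A|^{-1/2}\omega(\eta_0)e^{-m}$.
\end{Proposition}

Both are proved in Section~\ref{s.technical}.

\subsection{Proof of the main result: Theorem~\ref{t.main}}
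\begin{proof}
By symmetry, we may assume that $A\leq B$. We fix $B$ and $C$ and display only the dependence on the first variable.

\step{Step one: $A\leq-1$ and $N\geq0$.}
These conditions persist when $A$ decreases. By Theorem~\ref{t.formula}, Proposition~\ref{p.J}, and the identity $D=m-E$,
\[
Q(A)\approx\int_{-\infty}^A\Pi_0(a)\,e^{-D(a)}\sqrt{|a|}\,da.
\]
We use $\Pi_0(a)\leq\Pi_0(A)$ and change variables to $s=\sqrt{D(a)}$. Lemma~\ref{l.contact}(iv) gives
\[
Q(A)\lesssim\Pi_0(A)\int_{\sqrt{D(A)}}^\infty e^{-s^2}ds\approx\Pi_0(A)\frac{e^{-D(A)}}{1+\sqrt{D(A)}}.
\]
For the lower bound, we keep only $a\in[A-\eps,A]$, where $\eps=|A|^{-1/2}(1+\sqrt{D(A)})^{-1}\leq1$. On this interval, $D(a)-D(A)\lesssim1$ by Lemma~\ref{l.contact}(iv). Also, $\eta_0(A)-\eta_0(a)\leq C^2/A^2\leq9$ by Lemma~\ref{l.contact}(ii), so $\Pi_0(a)\approx\Pi_0(A)$. This gives the reverse inequality. Since $\Pi_0\lesssim1$, we have shown that
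\begin{equation}\label{e.left}
Q\approx\min\{1,\Pi_0\}\frac{e^{-D}}{1+\sqrt D}.
\end{equation}

\step{Step two: $A\leq-1$ and $N<0$.}
The function $N$ is continuous and tends to infinity as $A\to-\infty$. Choose $A'<A$ with $N(A')=0$. By step one and Lemma~\ref{l.contact}(iii), both $Q(A')$ and $\Pi_0(A')$ are $\gtrsim1$. By monotonicity, so are $Q(A)$ and $\Pi_0(A)$. Since $Q\leq1$ and $D(A)=0$, we obtain~\eqref{e.left} again.

\step{Step three: $A\geq-1$.}
We first note that $D\leq5$. On $\cS$ this holds because $|A|,|B|,C\leq1$. In general, with $p=C/r$ and $q=Cr$, the function maximized in~\eqref{e.EN} is at most
\[
\tfrac12(3p^{1/2}-p^{3/2})+\tfrac12(3q^{1/2}-q^{3/2})\leq2,
\]
so $N\leq2$. Thus we must show that
\begin{equation}\label{e.right}
Q(A)\approx\min\{1,\sqrt{\kappa(A)}\},\qquad\text{where }\kappa(A)=C(2+A)(2+B).
\end{equation}
For $A=-1$ this follows from~\eqref{e.left}, by considering $C\leq1$ and $C\geq1$ separately.

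Suppose that $\kappa(A)\leq1$, and let $a\in[-1,A]$. By~\eqref{e.Psi_asymp}, for $\xi\geq-1$ and $h\geq0$,
\[
\Psi(\xi+h)\lesssim\Psi(\xi)e^{-(2+\xi)^2h/9},\qquad\text{and}\qquad\Psi(\xi+h)\approx\Psi(\xi)\ \text{ if }h\leq2(2+\xi)^{-2}.
\]
The first inequality gives $J(a)\lesssim\Psi(a)\Psi(B)/(2+a)$. The reverse inequality comes from the range $1\leq(2+a)^2p\leq2$, on which $C^2/p\leq(2+B)^{-2}$. Moreover, $C\leq1$ and $|aB|C\leq1$, so $e^{E(a)}\approx e^{a^3+B^3}$. Hence
\[
Q'(a)=\sqrt{3C}\,e^{E(a)}J(a)\approx\sqrt{C(2+B)}\,(2+a)^{-1/2}.
\]
Integrating from $-1$ to $A$ yields~\eqref{e.right}.

Finally, suppose that $\kappa(A)>1$. If $\kappa(-1)\geq1$, then $Q(A)\geq Q(-1)\gtrsim1$. Otherwise $\kappa(A')=1$ for some $A'\in(-1,A)$, and $Q(A)\geq Q(A')\gtrsim1$. This completes the proof.
\end{proof}

\section{The exact formula: Theorem~\ref{t.formula}}\label{s.formula}

Let $h$ be the cubic in~\eqref{e.Q}. The process
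\[
\mathbf b(u)=\big(Z(u)+h(u),\ Z'(u)+h'(u),\ \beta+3yu,\ y\big)
\]
is a diffusion started at $\mathbf b=(x,\alpha,\beta,y)$, with generator
\[
\cL=\partial_\alpha^2+\alpha\partial_x+2\beta\partial_\alpha+3y\partial_\beta.
\]
For $u>0$, put $r=(y/x)^{1/3}u$ and define
\begin{equation}\label{e.rho}
\rho(u,\mathbf b)=\sqrt C\,u^{-5/2}e^E\,\Psi(A+C/r)\,\Psi(B+Cr),\qquad q_j(\mathbf b)=\int_0^\infty u^j\rho\,du\quad(j=0,1,2).
\end{equation}
By~\eqref{e.Psi_der}, $\rho$ and its derivatives decay exponentially in $u+1/u$, so each $q_j$ is smooth. Because of the factor $e^E$, each $q_j$ and its derivatives are $O(e^{-|A|^3/2})$ as $\alpha\to-\infty$, locally uniformly in the other variables. We may therefore set
\[
F(\mathbf b)=\int_{-\infty}^\alpha q_1(x,\alpha',\beta,y)\,d\alpha'.
\]
Using $(81xy)^{1/6}=\sqrt{3C}$ and the substitutions $p=C/r$ and $p=Cr$, respectively, we find
\begin{equation}\label{e.q12}
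(9x)^{1/3}q_1=\sqrt{3C}\,e^EJ(A,B,C),\qquad(9y)^{1/3}q_2=\sqrt{3C}\,e^EJ(B,A,C).
\end{equation}
Thus $F$ is the right side of~\eqref{e.formula}. By Lemma~\ref{l.bridge}, we must show that $F=Q$.

We need a second expression for $\rho$. Let
\[
P_u(x,\alpha)=\frac{\alpha^2}u+\frac{3\alpha x}{u^2}+\frac{3x^2}{u^3}=(A+C/r)^3-A^3,\qquad U=P_u(x,\alpha)+P_{1/u}(y,\beta)+\alpha\beta-3xy.
\]
Then~\eqref{e.phi} gives
\begin{equation}\label{e.rho2}
\rho=\frac{\sqrt3}\pi u^{-5/2}\,\tilde\phi\Big(x,\alpha+\frac{3x}u\Big)\,\tilde\phi(y,\beta+3yu)\,e^{-U}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.formula}]
We show that $\cL F=0$, find the limits of $F$, and apply It\^o's formula.

\step{Step one: the equation for $\rho$.}
We claim that
\[
g(u,x,\alpha)=u^{-5/2}e^{-P_u(x,\alpha)}\tilde\phi(x,\alpha+3x/u)
\]
solves $\partial_ug=\alpha\partial_xg+\partial_\alpha^2g$. The factor $u^{-2}e^{-P_u}$ is a multiple of $\Gamma_u(0,0;x,\alpha)$, so it solves this equation. After dividing it out, the claim becomes
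\[
-\frac{\tilde\phi}{2u}-\frac{3x}{u^2}\tilde\phi_v=\alpha\tilde\phi_x+\frac{3\alpha}u\tilde\phi_v+\tilde\phi_{vv}-\Big(\frac{4\alpha}u+\frac{6x}{u^2}\Big)\tilde\phi_v,
\]
with $\tilde\phi$ evaluated at $(x,\alpha+3x/u)$. Since $\tilde\phi_{vv}=-(\alpha+3x/u)\tilde\phi_x$ there, this is the first identity in~\eqref{e.phi_facts}.

Next, let $\Theta=E-A^3=\beta^3/(9y)-\alpha\beta+3xy$. Then
\[
e^{-\Theta}\cL e^\Theta=(\partial_\alpha-\beta)^2+\alpha(\partial_x+3y)+2\beta(\partial_\alpha-\beta)+3y\Big(\partial_\beta+\frac{\beta^2}{3y}-\alpha\Big)=\partial_\alpha^2+\alpha\partial_x+3y\partial_\beta.
\]
By~\eqref{e.rho}, $\rho$ is the product of $e^\Theta$, $g$, and a function of $(y,\beta+3yu)$. Therefore $\cL\rho=\partial_u\rho$. Integrating by parts in $u$, we obtain
\begin{equation}\label{e.Lq}
\cL q_0=0,\qquad\cL q_1=-q_0,\qquad\cL q_2=-2q_1.
\end{equation}

\step{Step two: $(q_0,q_1,q_2)$ is a gradient.}
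We first prove that
\begin{equation}\label{e.closed}
\partial_\beta q_1=\partial_\alpha q_2.
\end{equation}
By~\eqref{e.q12}, this says that $K=(\partial_B+3B^2-3AC)J$ is symmetric in $A$ and $B$. We take the Laplace transform against $e^{\lambda_1A+\lambda_2B}$, where $\lambda_i=3l_i^2$ and $l_i>0$. By~\eqref{e.Psi_der}, all integrals converge absolutely. From~\eqref{e.Psi},
\[
\hat J=e^{2l_1^3+2l_2^3}\int_0^\infty e^{-\lambda_1p-\lambda_2C^2/p}\frac{dp}{\sqrt p}=\sqrt{\frac\pi3}\,\frac{e^\Phi}{l_1},\qquad\text{where }\Phi=2l_1^3+2l_2^3-6Cl_1l_2.
\]
We have $\hat K=(-\lambda_2+3\partial_{\lambda_2}^2-3C\partial_{\lambda_1})\hat J$. Since $\partial_{\lambda_i}=(6l_i)^{-1}\partial_{l_i}$,
\[
\partial_{\lambda_1}\Phi=l_1-\frac{Cl_2}{l_1},\qquad\partial_{\lambda_2}\Phi=l_2-\frac{Cl_1}{l_2},\qquad\partial_{\lambda_2}^2\Phi=\frac1{6l_2}+\frac{Cl_1}{6l_2^3}.
\]
Substituting these gives
\[
\hat K=\sqrt{\frac\pi3}\,e^\Phi\Big[-9C+3C^2\Big(\frac{l_1}{l_2^2}+\frac{l_2}{l_1^2}\Big)+\frac1{2l_1l_2}+\frac C2\Big(\frac1{l_1^3}+\frac1{l_2^3}\Big)\Big].
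\]
This is symmetric in $l_1$ and $l_2$, so~\eqref{e.closed} follows from the uniqueness of the Laplace transform.

Now we use the relations $\cL\partial_x=\partial_x\cL$, $\cL\partial_\alpha=\partial_\alpha\cL-\partial_x$, and $\cL\partial_\beta=\partial_\beta\cL-2\partial_\alpha$, together with~\eqref{e.Lq}. Applying $\cL$ to~\eqref{e.closed} gives $\partial_\beta q_0=\partial_xq_2$. Applying it once more gives $\partial_\alpha q_0=\partial_xq_1$. Hence
\begin{equation}\label{e.gradF}
\partial_xF=q_0,\qquad\partial_\alpha F=q_1,\qquad\partial_\beta F=q_2.
\end{equation}
It follows that $\partial_\alpha\cL F=\cL q_1+q_0=0$. As $\cL F\to0$ when $\alpha\to-\infty$, we conclude that $\cL F=0$.

\step{Step three: behavior at infinity.}
Let $A,B\geq0$. Then $U\geq3ABC+\frac12C^3(r^3+r^{-3})$, and~\eqref{e.Psi_asymp} yields
\begin{equation}\label{e.rho_infty}
\rho\lesssim\sqrt C\,u^{-5/2}\omega(A)\omega(B)\,e^{-3ABC}e^{-\frac14C^3(r^3+r^{-3})}.
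\end{equation}
Thus each $q_j$ decays exponentially as $\alpha\to+\infty$, locally uniformly in $x,\beta,y>0$. So $F_\infty=\lim_{\alpha\to\infty}F$ is finite when $\beta>0$, and by~\eqref{e.gradF} it does not depend on $x$ or on $\beta>0$. It is also a function of $(B,C)$ alone, and hence it is a constant. Since $F$ increases in $\alpha$ and in $\beta$, we have $0\leq F\leq F_\infty$ everywhere. Moreover, for $A,B,C\geq1$,~\eqref{e.rho_infty} gives
\begin{equation}\label{e.F_infty}
F_\infty-F\lesssim C\omega(B)\int_A^\infty\omega(a)e^{-3aBC}da\lesssim e^{-ABC}.
\end{equation}

\step{Step four: behavior at the wall.}
Let $0<x\leq1$ and $\alpha\in\R$. We consider two situations:
\begin{enumerate}
\item[(a)] $y>0$ is fixed and $\beta$ stays in a bounded set;
\item[(b)] $\beta=1$ and $0<y\leq1$.
\end{enumerate}
In this step, $c$ and $M$ denote positive constants that depend only on the data in (a) or (b). Write $P=P_u(x,\alpha)$. We claim that
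\[
U\geq c(P+u)-M.
\]
Completing squares shows that $P\geq\alpha^2/(4u)$, $P\geq3x^2/(4u^3)$, and $P_{1/u}(y,\beta)\geq\frac34y^2u^3$. In particular, $|\alpha\beta|\leq P/2+2\beta^2u$. This proves the claim in (a), and in (b) when $u\leq1$. In (b) with $u\geq1$, we use instead $P_{1/u}(y,1)\geq u$ and
\[
|\alpha|\leq\sqrt{uP}+\frac{3x}{2u}\leq\frac{P+u+3}2.
\]

By~\eqref{e.phi_facts}, $\tilde\phi(x,\alpha+3x/u)\lesssim u^{1/4}(1+P)^{1/4}$ and $\tilde\phi(y,\beta+3yu)\leq M(1+u)^{1/2}$. Hence~\eqref{e.rho2} gives
\[
u\rho\leq Mu^{-5/4}e^{-c(\alpha^2/u+u)},
\]
which is integrable over $(\alpha,u)\in\R\times\R_+$. We may thus use dominated convergence and the limit in~\eqref{e.phi_facts}. In (a), we find that
\begin{equation}\label{e.F_wall}
F\to0\qquad\text{as }x\to0\text{ and }\alpha\to\alpha_0\leq0.
\end{equation}
In (b), we let $x=y\to0$ and obtain
\[
F_\infty=\frac{\sqrt3}\pi\int_0^\infty\!\!\int_0^\infty\sqrt\alpha\,u^{-3/2}e^{-\alpha^2/u-u-\alpha}\,du\,d\alpha=\sqrt{\frac3\pi}\int_0^\infty\frac{e^{-3\alpha}}{\sqrt\alpha}\,d\alpha=1.
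\]

\step{Step five: conclusion.}
Let $T$ be the first zero of $Z+h$. By It\^o's formula, $F(\mathbf b(u))$ is a bounded local martingale on $[0,T)$. If $T<\infty$, then $(Z+h)'(T)\leq0$, so $F(\mathbf b(u))\to0$ as $u\to T$ by~\eqref{e.F_wall}. If $T=\infty$, then almost surely the first three components of $\mathbf b(u)$ are asymptotic to $yu^3$, $3yu^2$, and $3yu$. The corresponding $A$, $B$, and $C$ tend to infinity, so $F(\mathbf b(u))\to1$ by~\eqref{e.F_infty}. Optional stopping and bounded convergence give $F(\mathbf b)=\PP(T=\infty)=Q$.
\end{proof}

As a check, keeping a finite upper limit $\alpha>0$ in the last integral of step four gives $\operatorname{erf}(\sqrt{3\alpha})$. This agrees with McKean's formula~\cite{McKean} for two points on the boundary.

\section{The integral estimate: Lemma~\ref{l.contact} and Proposition~\ref{p.J}}\label{s.technical}

\subsection{Understanding the minimizer}
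\begin{proof}[Proof of Lemma~\ref{l.contact}]
Let $n(r)$ be the function maximized in~\eqref{e.EN}. With $p=C/r$, $\xi=\xi(p)$, and $\eta=\eta(p)$, direct expansion gives
\begin{equation}\label{e.n}
\begin{gathered}
n=\sqrt p\,\Big(p(1+r^3)-\frac32(\xi+r\eta)\Big),\qquad rn'(r)=\frac34\sqrt p\,(\xi-r\eta),\\
\xi^3+\eta^3-E=n^2+\frac34p(\xi-r\eta)^2.
\end{gathered}
\end{equation}
There is a $p$ with $\xi\leq0$ and $\eta\leq0$ exactly on $\cS$. In that case we take $p_*=|A|$. Then $\xi_*=0$, $\eta_*=\eta_0\leq0$, and $m=0$, so $D=m-E$. Also, $N\geq n(r_*)>0$.

Off $\cS$, consider any critical point of $n$. There $\xi=r\eta$, so $\xi$ and $\eta$ are both positive and $k'=3\xi^2-3r^2\eta^2=0$. The convex function $k$ is strictly convex near this point, which is therefore its unique minimizer $p_*$. Hence $n$ has only one critical point, and it is the maximum. Now~\eqref{e.n} gives $m-E=N^2$ and~\eqref{e.N}. Since the maximizer is unique, it depends continuously on $A$, and
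\begin{equation}\label{e.dN}
\partial_AN=-\tfrac32\sqrt{p_*}\qquad\text{off }\cS.
\end{equation}

Now assume that $A\leq\min\{-1,B\}$ and $N\geq0$. On $\cS$, we have $C^2\leq AB\leq A^2$, which gives (ii). Furthermore,
\begin{equation}\label{e.dD}
D=|A|^3+|B|^3+C(3AB-C^2)\approx|A|^3,\qquad-\partial_AD=3A^2+3|B|C\approx A^2\qquad\text{on }\cS.
\end{equation}
This completes (i).

On $\cT$, suppose that $r_*>1$. Then $\xi_*>\eta_*$ and $p_*<C^2/p_*$, so $A>B$, a contradiction. Thus $r_*\leq1$. Then~\eqref{e.N} and $N\geq0$ give $\xi_*\leq2p_*/3$. As $p_*=|A|+\xi_*$, we get $|A|\leq p_*\leq3|A|$. Finally,
\[
0\leq\eta_0-\eta_*=\frac{C^2\xi_*}{|A|p_*}\leq3\xi_*\leq3\eta_*.
\]
This proves (ii).

For (iii), note that $C\omega(\eta_*)^2\leq C+C(\eta_*)_+=C+p_*\xi_*\lesssim A^2$. If $N=0$, then we are in $\cT$, and $3\xi_*\geq p_*$ by~\eqref{e.N}. Hence $C\omega(\eta_0)^2\geq C\eta_*=p_*\xi_*\geq A^2/3$.

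For (iv), $D=m-E$ is continuous, and the set of $a$ with $(a,B,C)\in\cS$ is empty or a half-line. The derivative bound follows from~\eqref{e.dN}, (ii), and~\eqref{e.dD}.
\end{proof}

\subsection{Estimating the inner integral}
\begin{proof}[Proof of Proposition~\ref{p.J}]
Let $\delta=(1+\xi_*)^{-1/2}$. By Lemma~\ref{l.contact}(ii), it suffices to show that $J\approx p_*^{-1/2}\omega(\eta_*)e^{-m}$. In both regions, $r_*(\eta_*)_+=\xi_*\leq p_*$.

\step{Step one: the lower bound.}
On $[p_*,p_*+\delta]$, we have $\eta_*-1\leq\eta\leq\eta_*$, $|\eta'|\leq r_*^2$, and $\eta''\leq2r_*^2/p_*$. Therefore
\[
k''\leq6(\xi_*+1)+6(\eta_*)_+r_*^4+\frac{6(\eta_*)_+^2r_*^2}{p_*}\leq18(1+\xi_*).
\]
Since $k'(p_*)=0$, we get $k\leq m+9$ on this interval. There we also have $\omega(\xi)\geq1/\delta$, $\omega(\eta)\gtrsim\omega(\eta_*)$, and $p\leq2p_*$. The lower bound follows from~\eqref{e.Psi_asymp}.

\step{Step two: the upper bound on $\cT$.}
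Write $p=p_*+s$. As $\eta_*>0$, every $\eta\in\R$ satisfies
\[
\eta_+^3\geq\eta_*^3+3\eta_*^2(\eta-\eta_*)+(\eta-\eta_*)_+^3\qquad\text{and}\qquad\omega(\eta)\leq\omega(\eta_*)\big(1+(\eta-\eta_*)_+\big)^{1/2}.
\]
By convexity, $\eta(p)-\eta_*\geq-r_*^2s$. Hence $\Psi(\eta(p))\lesssim\omega(\eta_*)e^{-\eta_*^3+3\xi_*^2s}$, and
\[
\Psi(\xi(p))\Psi(\eta(p))\lesssim\omega(\eta_*)e^{-m}\,\omega(\xi_*+s)e^{-\Lambda(s)},\qquad\Lambda(s)=(\xi_*+s)_+^3-\xi_*^3-3\xi_*^2s.
\]
We claim that
\[
\omega(\xi_*+s)e^{-\Lambda(s)}\lesssim\delta^{-1}(1+|s|/\delta)^{-5/2}.
\]
If $\xi_*\leq1$, this follows from $\Lambda(s)\geq s_+^3$ and $\omega(\xi_*+s)\lesssim\omega(s)$. If $\xi_*\geq1$, then $\Lambda(\pm\delta)\geq2\xi_*\delta^2\geq1$. Since $\Lambda$ is convex and nonnegative with $\Lambda(0)=0$, we get $\Lambda(s)\geq|s|/\delta-1$. The claim then follows from $\omega(\xi_*+s)\leq\delta^{-1}(1+|s|)^{1/2}$.

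It remains to observe, by splitting the integral at $s=-p_*/2$, that
\begin{equation}\label{e.elem}
\int_{-p_*}^\infty\frac1\delta\Big(1+\frac{|s|}\delta\Big)^{-5/2}\frac{ds}{\sqrt{p_*+s}}\lesssim\frac1{\sqrt{p_*}}\qquad\text{whenever }\delta\leq1\leq p_*.
\end{equation}

\step{Step three: the upper bound on $\cS$.}
Here $m=0$ and $p_*=|A|$. By~\eqref{e.elem} with $\delta=1$,
\[
\int_0^\infty\Psi(A+p)\frac{dp}{\sqrt p}\lesssim|A|^{-1/2}.
\]
This settles the case $|\eta_0|\leq1$. When $|\eta_0|>1$, it controls the part of $J$ on which $\eta(p)\leq\eta_0/2$, because $\Psi(\eta(p))\lesssim\omega(\eta_0)$ there.

On the remaining part, $q=C^2/p$ exceeds $q_0=|B|-|\eta_0|/2\in[|B|/2,|B|]$. Since $C^2/|A|=|B|-|\eta_0|$,
\[
-\xi(p)\geq|A|-\frac{C^2}{q_0}=\frac{|A||\eta_0|}{2q_0}\geq\frac{|A||\eta_0|}{2|B|}.
\]
Changing variables to $q$ and using $\int\Psi=1$, we bound this part by a constant times
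\[
\Big(\frac{|B|}{|A||\eta_0|}\Big)^{5/2}\int_{q_0}^\infty\Psi(B+q)\frac{C\,dq}{q^{3/2}}\lesssim\frac{C|B|}{|A|^{5/2}|\eta_0|^{5/2}}\lesssim\frac{\omega(\eta_0)}{|A|^{1/2}}.
\]
In the last step we used $C,|B|\leq|A|$.
\end{proof}

\section{The minimal weight: Theorem~\ref{t.weight}}\label{s.weight}

The tangential factor of $G_t$ is $\lesssim t^{-2(d-1)}$, and it has this size along free transport. So it suffices to prove~\eqref{e.weight_sharp} for $d=t=1$. The other assertions of the theorem follow from it at once.

\subsection{Rewriting the kernel and the weight}
Let
\[
\sigma=(3x^2)^{1/3},\qquad\tau=(3y^2)^{1/3},\qquad X=\alpha-2x,\qquad Y=\beta-2y.
\]
Then $C^2=\sigma\tau$ and $v^3/(9x)=(\sigma-A)^3$. We have $\Gamma_1=\frac{\sqrt3}{2\pi}e^{-S}$, where, by expansion,
\begin{align}
S&=(\sigma-A)^3+(\tau-B)^3+E\label{e.S1}\\
&=\tfrac34(X^2+Y^2)+\tfrac14(\alpha^2+\beta^2)-\alpha\beta+3xy\label{e.S2}\\
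&=\tfrac34(X-y)^2+\big(\beta-\tfrac12(\alpha+3y)\big)^2.\label{e.S3}
\end{align}
We regard $W$ as a function of $(x,\alpha)$. In this section, a prime denotes the same function evaluated at $(y,\beta)$, so that $\tilde W(y,w)=W'$. Set
\[
V=\sigma^{1/4}e^{-(\sigma-A)^3}\Psi(A).
\]

If $\alpha<0$, then $|A|-\sigma=(v-6x)/(9x)^{1/3}$, and~\eqref{e.W} reads
\begin{equation}\label{e.chi}
W\approx\sigma^{1/4}e^{-(\sigma-A)^3}\chi^{-5/2},\qquad
\chi^2=\begin{dcases}(1+|A|)(1+|A|-\sigma)&\text{if }\sigma\leq|A|,\\\frac{1+\sigma}{1+\sigma-|A|}&\text{if }\sigma\geq|A|.\end{dcases}
\end{equation}
Note that $1\leq\chi\leq1+|A|$.

If $\alpha\geq0$, let $\ell=(x^{1/3}+\alpha)^{1/2}$ and $\nu=e^{-\frac34X_-^2}\mathbf 1_{\{\alpha\geq1\}}$. Since $(\sigma-A)^3+A^3=\frac34X^2+\frac14\alpha^2$,
\begin{equation}\label{e.Vnu}
V\approx\ell\,e^{-\frac34X^2-\frac14\alpha^2}\qquad\text{and}\qquad W\approx V+\nu.
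\end{equation}
For the second relation, use that $X<1$ when $\alpha<1$ and that $x<\alpha/2$ when $X>0$. For either sign of $\alpha$, it follows that $V\lesssim W\lesssim1$.

Finally, by~\eqref{e.S1},
\begin{equation}\label{e.GR}
G_1\approx(\sigma\tau)^{1/4}e^{-(\sigma-A)^3-(\tau-B)^3}R,\qquad\text{where }R=C^{-1/2}e^{-E}Q.
\end{equation}

\begin{Lemma}\label{l.R}
Let $A<0$ and $A\leq B$. On $\cS$, we have $R\approx(1+|A|+AB-C^2)^{-5/2}$. Off $\cS$, we have $R\lesssim\Psi(A)\Psi(B_+)$.
\end{Lemma}

\begin{proof}
We apply Theorem~\ref{t.main} and Lemma~\ref{l.contact}. First let $A\geq-1$. On $\cS$, both sides are of order one. In general, $R\lesssim\omega(B)e^{-E}$ and $E\geq B_+^3+C^3-3C-2\geq B_+^3-4$, which gives the second claim.

Now let $A<-1$. On $\cS$, we have $R\approx|A|^{-5/2}\omega(\eta_0)=(|A|+AB-C^2)^{-5/2}$. On $\cT$,
\[
R\approx\frac{\Psi(\eta_*)e^{-\xi_*^3}}{|A|(1+N)}.
\]
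By~\eqref{e.N}, either $\xi_*\geq p_*/6$ or $N\geq p_*^{3/2}/2$. Also, $\eta_*\geq B_+$. Hence $R\lesssim|A|^{-5/2}\Psi(B_+)$.

On $\cF$, we have $R\lesssim(1+C)\omega(B_+)e^{-E}$. It is therefore enough to show that $E-B_+^3\gtrsim|A|^3+C^3$. If $B\geq0$, taking $r=C/|A|$ in~\eqref{e.EN} gives $C^3+3|A|BC>2|A|^3$. Thus
\[
E-B^3=C^3+3|A|BC-|A|^3\geq\max\{|A|^3,C^3/2\}.
\]
If $B<0$, taking $r=1$ shows that $s=|A|+|B|$ is less than $2C/3$. Thus $E\geq C^3-s^3-\frac34s^2C\geq C^3/3$, while $C>|A|$.
\end{proof}

\subsection{The proof of Theorem~\ref{t.weight}}
\begin{proof}
We show that $G_1\lesssim WW'$ in three cases, and then that this bound is attained.

\step{Case one: exactly one of $\alpha$ and $\beta$ is negative.}
Lemma~\ref{l.R} and~\eqref{e.GR} give $G_1\lesssim VV'\lesssim WW'$.

\step{Case two: $\alpha,\beta<0$.}
Let $a=1+|A|$, $b=1+|B|$, and $\Omega=a+b+(ab-\sigma\tau)_+$. By Lemma~\ref{l.R}, $R\lesssim\Omega^{-5/2}$. In view of~\eqref{e.chi}, we need $\chi\chi'\lesssim\Omega$.

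If $\sigma\geq|A|$ and $\tau\geq|B|$, then $(\chi\chi')^2\leq ab$. If $\sigma\leq|A|$ and $\tau\leq|B|$, then
\[
(\chi\chi')^2=(ab-\sigma b)(ab-a\tau)\leq(ab-\sigma\tau)^2.
\]
By symmetry, it remains to consider $\sigma\leq|A|$ and $\tau\geq|B|$. Let $j=1+\tau-|B|\geq1$. Then
\[
b(a-\sigma)=ab-\sigma\tau+\sigma(\tau-b)\leq(ab-\sigma\tau)_++aj,
\]
and so
\[
(\chi\chi')^2\leq a(a-\sigma)(1+b/j)\leq2a^2+a(ab-\sigma\tau)_+\lesssim\Omega^2.
\]

\step{Case three: $\alpha,\beta\geq0$.}
By Theorem~\ref{t.main},~\eqref{e.S2}, and~\eqref{e.Vnu},
\begin{equation}\label{e.pos}
G_1\approx\min\{1,\ell\ell'\}e^{-S}\qquad\text{and}\qquad VV'\approx\ell\ell'e^{-S-\alpha\beta+3xy}.
\end{equation}
If $\alpha\beta\leq1$, then $G_1\lesssim VV'$. Otherwise, we may assume by symmetry that $\alpha>1$ and $\beta>1/\alpha$.

We have $S\geq\frac34(X_-^2+Y_-^2)$. When $X,Y\leq0$, this follows from~\eqref{e.S2} and $4xy\geq\alpha\beta$. Otherwise it follows from~\eqref{e.S3} or its mirror image. If $\beta\geq1$ or $y\geq1$, then $W'\gtrsim e^{-\frac34Y_-^2}$, and so $G_1\lesssim\nu W'$. If $\beta,y<1$, then $W'\gtrsim\sqrt\beta\geq\alpha^{-1/2}$, and~\eqref{e.S3} gives
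\[
G_1\lesssim\nu\,e^{-(\alpha/2-1)_+^2}\lesssim\nu W'.
\]

\step{Sharpness.}
Given $(x,\alpha)$, we find $(y,\beta)$ with $G_1\gtrsim WW'$.

If $\alpha<0$, choose $(y,\beta)$ so that $\tau=|A|$ and $B=-\sigma$. Then $AB=C^2$ and $\chi\chi'=1+\max\{|A|,|B|\}$. Lemma~\ref{l.R} gives $R\approx(\chi\chi')^{-5/2}$, as required.

If $\alpha\geq0$ and $V\geq\nu$, take $\beta=0$ and $y$ so small that $\ell\ell'\leq1$ and $xy\leq1$. By~\eqref{e.pos} and~\eqref{e.Vnu}, $G_1\approx VV'\approx WW'$.

If $\alpha\geq0$ and $V<\nu$, then $\alpha\geq1$. Take $y=X_++\eps$ and $\beta=(\alpha+3y)/2$. Then $\ell\ell'\gtrsim1$ and $S=\frac34(X_-+\eps)^2$. For small $\eps>0$, we get $G_1\approx\nu\approx W\gtrsim WW'$.
\end{proof}

\subsection{Comparison with the steady solution}\label{s.compare}
If $x\leq\theta v$ with $\theta<1/6$, then $W\approx\phi$ by~\eqref{e.W} and~\eqref{e.phi_asymp}, with constants depending on $\theta$. On the line $v=6x$, the point chosen in the sharpness argument is $(y,w)=(x,-v)$. There,
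\[
\frac{G_1(x,v;x,-v)}{\phi(x,v)^2}\approx(1+x^{2/3})^{5/2},
\]
which is unbounded. This proves the claim about the threshold $1/6$.

Next, fix $L\geq1$ and consider the set $\{v\geq L,\ v/7\leq x\leq v^3/L\}$. Outside it, either $7x<v$ or $v^3\leq7L^2x$. In the first case $W\approx\phi$. In the second, $W\lesssim x^{1/6}+\sqrt{v_-}\lesssim\phi$, with a constant depending on $L$. Inside the set, $W\lesssim1\approx\mu$ if $L$ is large enough. Hence $W\lesssim\min\{1,\phi+\mu\}$. Since $L$ is arbitrary, we also see that $W/\phi$ is bounded on bounded sets.

\begin{proof}[Proof of Corollary~\ref{c.hopf}]
We take $t=1$. The upper bound follows from~\eqref{e.weight} and the last observation.

For the lower bound, let $(x,v)$ range over a bounded set, and let $(y,w)$ range over a compact subset of $\Hd\times\R^d$ on which $f_\init$ has positive mass. Constants may now depend on these sets. Then $\Gamma_1\gtrsim1$, and $B$, $C$, and $AC$ are bounded. By~\eqref{e.Psi_asymp}, $\Psi(A+C^2/p)\gtrsim\Psi(A)$ for $p\in[1,2]$. We use~\eqref{e.formula} with $A$ and $B$ exchanged, and keep only $a\in[B-1,B]$ and $p\in[1,2]$. This gives
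\[
G_1\gtrsim x_1^{1/6}e^{A^3}\Psi(A).
\]
The function $e^{\xi^3}\Psi(\xi)$ is comparable to the increasing function $\omega(\xi)e^{-\xi_-^3}$, and $A\geq-v_1/(9x_1)^{1/3}$. Hence $G_1\gtrsim\phi(x,v)$ by~\eqref{e.phi}. Integrating against $f_\init$ completes the proof.
\end{proof}

\appendix

\section{The exponent as a constrained action}\label{s.action}

The following computation is not used in the proofs, but it explains the definition of $D$ and the names of the regions. The variational problem and its three regimes go back to Bryson, Denham, and Dreyfus~\cite{BDD}.

\begin{Lemma}
Let $d=t=1$. The minimum of $\frac14\int_0^1\ddot\gamma^2$ over nonnegative $\gamma\in H^2(0,1)$ joining the state $(y,w)$ to the state $(x,v)$ is $S+D$, with $S$ as in~\eqref{e.S1}.
\end{Lemma}

\begin{proof}
Without the constraint, the minimizer is the interpolating cubic, and its action is $S$. It is admissible when $N\leq0$. If $N>0$, the constrained minimizer must vanish, together with its derivative, at some interior time. We reverse time and call this time $s$.

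Consider nonnegative paths from $(x,-v)$ to $(0,0)$ in time $s$. If $vs\leq3x$, the interpolating cubic is nonnegative, and its action is $(v^3+(3x/s-v)^3)/(9x)$. If $vs>3x$, the path $\theta\mapsto x(1-v\theta/(3x))_+^3$ has action $v^3/(9x)$. It is optimal by convexity, since its fourth derivative is a positive measure supported where the path vanishes.

With $p=\sigma(1-s)/s$, the least action is $(\sigma-A)^3+\xi(p)_+^3$ in both cases. In the same way, the remaining time interval contributes $(\tau-B)^3+\eta(p)_+^3$. Minimizing over $p$ and using~\eqref{e.S1} and Lemma~\ref{l.contact}, we obtain $S+m-E=S+D$.
\end{proof}

\end{document}
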